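# Absorption at anticipated boundaries: a sharp uniqueness criterion and the mean-field limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jettkant and Søjmark proved well-posedness for finitely many independent Brownian particles absorbed at boundaries that are linear in the conditional probabilities of absorption. We determine exactly which covariance matrices give uniqueness for every network: those for which no nontrivial nonnegative combination of the noises vanishes. Our theorem also covers nonlinear boundaries and infinite populations with common noise. We then treat the mean-field limit, which they left open. For all but countably many interaction strengths, their system converges to the largest root of their fixed-point equation. At each exceptional strength, vanishing perturbations of the initial data change the limit.

## 1. Known and new results

Inequalities between vectors are componentwise. A scalar added to or compared with a vector acts on every coordinate, and $|\cdot|$ is the maximum norm.

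### The model

Fix $T>0$. Let $B$ be a driftless $\mathbb R^d$-valued Brownian motion with a possibly singular covariance matrix $\Sigma$, and let $(\mathcal F_t)$ be its augmented filtration. Let $W$ be a standard real Brownian motion and $\xi$ a random vector, with $B,W,\xi$ independent. Let $\sigma_i\ge0$. Let $g:[0,T]\times[0,1]^d\to\mathbb R^d$ be nondecreasing in $y$ and satisfy, for some $\kappa>0$,
$$|g(t,y)-g(s,y')|\le\kappa\big(|t-s|^{1/2}+|y-y'|\big).$$
We seek a continuous process $Y$ with
$$Y^i_t=\mathbb P(\tau_i\le T\mid\mathcal F_t),\qquad \tau_i=\inf\{t\in[0,T]:\ \xi_i+\sigma_iW_t+B^i_t\le g_i(t,Y_t)\}.\tag{1}$$

Each index $i$ represents a population with common noise $B^i$ and individual noise $\sigma_iW$. If all $\sigma_i=0$ and $\xi=x$ is deterministic, each population is a single particle. We call this case the *finite system*.

### Previous results

Jettkant and Søjmark [JS] treat the finite system with $\Sigma=\sigma^2\mathrm{Id}$ and $g(t,y)=Dy$, where $D_{ij}\ge0$. By martingale representation, (1) is then their forward–backward SDE. They prove existence and uniqueness for it (Theorem 5.2) and for an associated cascade of moving boundary problems (Theorem 3.3). They remark that more general coefficients could be treated, but their uniqueness proof uses the independence of the noises and an induction on the number of particles.

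In Section 6 they propose a mean-field equation, show that it can have several roots, and leave convergence open. To my knowledge these are the best available results. In the discrete model of Feinstein and Søjmark [FS], uniqueness can fail.

### Uniqueness

We use two conditions.

* **(P)** There is no $a\ge0$, $a\ne0$, with $\Sigma a=0$.
* **(R)** Each $\xi_i$ is integrable, and has a bounded density if $\sigma_i>0$.

By separation of convex sets, (P) holds exactly when the range of $\Sigma$ contains a strictly positive vector. It holds for every invertible $\Sigma$, and also when a single Brownian motion drives all particles in the same direction. Financially, it says that no long-only portfolio is riskless. Condition (R) is automatic for the finite system.

**Theorem 1.**

(a) Under (P) and (R), equation (1) has exactly one solution. Picard iteration converges to it from every starting point.

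(b) Under (P) alone, equation (1) with $\xi$ replaced by $\xi+b$ has exactly one solution for all but countably many $b\in\mathbb R$.

(c) If (P) fails, there are a nonnegative matrix $D$ and a nonempty open set of $x$ for which the finite system with $g=Dy$ has at least two solutions.

The PDE theorem of [JS] extends as well. For functions $v^I:[0,T]\times\mathbb R^I\to[0,1]^d$ indexed by $I\subset\{1,\dots,d\}$, put
$$\mathcal D^I=\{(t,x):\ x_i>g_i(t,v^{I\setminus i}(t,x))\text{ for all }i\in I\},$$
where $v^{I\setminus i}$ ignores the coordinate $x_i$.

**Theorem 2.** If $\Sigma$ is invertible, exactly one family $(v^I)$ satisfies the following conditions.

1. $v^I$ is continuous on $\{t<T\}$, and $v^I_j\equiv1$ for $j\notin I$.
2. For $i\in I$, $v^I=v^{I\setminus i}$ wherever $x_i\le g_i(t,v^{I\setminus i})$.
3. On $\mathcal D^I\cap\{t<T\}$, $v^I$ is $C^{1,2}$ and $\partial_tv^I+\frac12\sum_{j,k\in I}\Sigma_{jk}\partial_{jk}v^I=0$.
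4. For $i\in I$, $v^I_i$ vanishes and is continuous at every $(T,x)\in\mathcal D^I$.

### The mean-field limit

Now let $\xi_1,\xi_2,\dots$ be i.i.d., and let $W^0,W^1,\dots$ be independent standard Brownian motions, independent of the $\xi_k$. For $\alpha,\sigma>0$ and $\sigma_0\ge0$, consider
$$X^k_t=\xi_k+\sigma W^k_t+\sigma_0W^0_t,\qquad \tau_k=\inf\{t\in[0,T]:X^k_t\le\alpha Y^N_t\},\qquad Y^N_t=\frac1N\sum_{k=1}^N\mathbb P(\tau_k\le T\mid\mathcal G^N_t).\tag{2}$$
Here $\mathcal G^N$ is generated by $\xi_1,\dots,\xi_N$ and $W^0,\dots,W^N$. The case $\sigma_0=0$ is the system in [JS, Section 6], whose proposed limit equation is $p=\phi(p)$, with
$$\phi(p)=\mathbb P\Big(\min_{t\le T}(\xi_1+\sigma W^1_t)\le\alpha p\Big).$$
This function is continuous and nondecreasing, and $\phi(0)>0$. Define two of its fixed points, $0<p_-\le p_+$, by
$$p_-=\sup\{p\in[0,1]:\phi(p)>p\},\qquad p_+=\max\{p\in[0,1]:\phi(p)=p\}.$$

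**Theorem 3.** Let $\sigma_0=0$, and let the law of $\xi_1$ be arbitrary.

(a) For each $\varepsilon>0$ there are $C,c>0$ such that
$$\mathbb P\big(Y^N_t\notin[p_--\varepsilon,\ p_++\varepsilon]\text{ for some }t\le T\big)\le Ce^{-cN}.$$

(b) For all but countably many $\alpha$, we have $p_-=p_+$. Whenever $p_-=p_+$, almost surely $Y^N\to p_+$ uniformly, and the indicators $\mathbf 1\{\tau_k\le T\}$ converge to the i.i.d. variables $\mathbf 1\{\min_{t\le T}X^k_t\le\alpha p_+\}$.

(c) If $\phi'(p_+)$ exists and is less than $1$, then $\big\|\sup_t|Y^N_t-p_+|\big\|_{L^r}=O(N^{-1/2})$ for every $r<\infty$.

(d) If $p_-<q<p_+$, there are numbers $b_N\to0$ such that the system started from $\xi_k+b_N$ has $\mathbb EY^N_T=q$ for all large $N$. If also $\phi(q)\ne q$, this system satisfies
$$\liminf_N\operatorname{Cov}(\mathbf 1\{\tau_1\le T\},\mathbf 1\{\tau_2\le T\})>0.$$

Part (b) proves the asymptotic independence supposed in [JS], however many roots lie below $p_+$. In the example at the end of [JS], $\phi$ is strictly convex on $[0,1]$ with fixed points $p_-=\frac12$ and $p_+=1$. Both assertions of (d) therefore apply there to every $q\in(\frac12,1)$. When $p_-<p_+$, we do not identify the limit of the unshifted system beyond (a).

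**Theorem 4.** Let $\sigma_0>0$, and let $\xi_1$ be integrable with a bounded density. Let $Y$ be the unique solution of (1) with $d=1$, $\sigma_1=\sigma$, $B=\sigma_0W^0$ and $g=\alpha y$. For every $\alpha$, $Y^N\to Y$ uniformly in probability. If $p_-=p_+$, then $Y\to p_+$ uniformly in probability as $\sigma_0\to0$.

### Sources of ideas

Monotone iteration from above and the use of a fast downward excursion of the noise come from [JS]. Sliding one extremal equilibrium against the other is an idea of Frankel and Pauzner [FP] and of Burdzy, Frankel and Pauzner [BFP]. The events in Lemma 10 resemble the iterated $p$-beliefs of Monderer and Samet [MS]. For regularisation by common noise in other mean-field models, see [DF, CJ]. Our proofs do not use the results of these papers.

## 2. Extremal solutions

A *profile* is a vector $F=(F_1,\dots,F_d)$ of nondecreasing right-continuous functions $\mathbb R\to[0,1]$. We view $F_i$ as the distribution function of a position in $[-\infty,\infty]$. Mass at $-\infty$ has already been absorbed.

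By Helly's theorem, profiles form a compact metrisable space under convergence at continuity points. If $F^n\to F$, then
$$\begin{aligned}\limsup x_n\le x&\ \Rightarrow\ \limsup F^n_i(x_n)\le F_i(x),\\ \liminf x_n\ge x&\ \Rightarrow\ \liminf F^n_i(x_n-)\ge F_i(x-).\end{aligned}\tag{3}$$
Write $\theta_\delta F=F(\cdot+\delta)$. This moves every particle down by $\delta$.

For a $[0,1]^d$-valued measurable functional $\zeta$ of $B$, let $Y^\zeta_u=\mathbb E[\zeta\mid\mathcal F_u]$. This is a continuous martingale with deterministic initial value. For a starting time $t\le T$, define
$$R^t_i(\zeta)=\max_{0\le u\le T-t}\big\{g_i(t+u,Y^\zeta_u)-\sigma_iW_u-B^i_u\big\},$$
$$(\Psi^+_{t,F}\zeta)_i=\mathbb E\big[F_i(R^t_i(\zeta))\mid B\big],\qquad(\Psi^-_{t,F}\zeta)_i=\mathbb E\big[F_i(R^t_i(\zeta)-)\mid B\big].$$
The map $\Psi^+$ absorbs particles that touch the boundary, while $\Psi^-$ absorbs those that go strictly below it. Both maps are monotone, and $\Psi^-\le\Psi^+$.

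If $F$ is the profile of $\xi$, the solutions of (1) are exactly the processes $Y^\zeta$ with $\zeta=\Psi^+_{0,F}\zeta$. Picard iteration means iteration of this map.

Define the monotone limits
$$\overline\zeta=\lim_k(\Psi^+_{t,F})^k1,\qquad\underline\zeta=\lim_k(\Psi^-_{t,F})^k0.$$
Denote their martingales by $\overline Y,\underline Y$ and their means by $\overline v(t,F),\underline v(t,F)$.

**Lemma 5.**

(i) $\overline\zeta$ is a fixed point of $\Psi^+$ and lies above every $\zeta$ with $\zeta\le\Psi^+\zeta$. Likewise, $\underline\zeta$ is a fixed point of $\Psi^-$ and lies below every $\zeta$ with $\zeta\ge\Psi^-\zeta$. In particular, all fixed points of $\Psi^+$ lie between $\underline\zeta$ and $\overline\zeta$.

(ii) $\overline v$ is upper semicontinuous and $\underline v$ is lower semicontinuous in $(t,F)$, including at $t=T$.

(iii) If $G\ge F-\varepsilon$ with $\varepsilon\ge0$, then $v(t,\theta_{\kappa\varepsilon}G)\ge v(t,F)-\varepsilon$ for both $v=\overline v$ and $v=\underline v$. In particular, both functions are nondecreasing in $F$.

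*Proof.* Suppose that $(t_n,F^n)\to(t,F)$ and $(\zeta^n-\zeta)^+\to0$ in $L^1$. Doob's inequality and path continuity give $(R^{t_n}(\zeta^n)-R^t(\zeta))^+\to0$ in probability. Applying (3) along almost surely convergent subsequences gives
$$(\Psi^+_{t_n,F^n}\zeta^n-\Psi^+_{t,F}\zeta)^+\to0\quad\text{in }L^1.\tag{4}$$
Symmetrically, $(\zeta-\zeta^n)^+\to0$ implies $(\Psi^-_{t,F}\zeta-\Psi^-_{t_n,F^n}\zeta^n)^+\to0$.

It follows that $\Psi^+$ preserves decreasing limits and $\Psi^-$ preserves increasing limits. Together with monotonicity, this proves (i).

By induction using (4), the mean of $(\Psi^+_{t,F})^k1$ is upper semicontinuous in $(t,F)$. So is its infimum over $k$. The argument for $\underline v$ is symmetric, and (ii) follows.

For (iii), if $\zeta'\ge\zeta-\varepsilon$, then $R^t(\zeta')+\kappa\varepsilon\ge R^t(\zeta)$. Hence $\Psi^\pm_{t,\theta_{\kappa\varepsilon}G}\zeta'\ge\Psi^\pm_{t,F}\zeta-\varepsilon$, and we iterate. ∎

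Let $\chi_i\in[-\infty,\infty]$ have distribution function $F_i$ and be independent of $(B,W)$. Put $X^i_u=\chi_i+\sigma_iW_u+B^i_u$. For an $(\mathcal F_u)$-stopping time $\rho\le T-t$, define the profile at time $\rho$ by
$$\overline F_{\rho,i}(x)=\mathbb P\big(X^i_\rho\le x,\ \text{ or }X^i_u\le g_i(t+u,\overline Y_u)\text{ for some }u\le\rho\ \big|\ B\big).$$
Define $\underline F_\rho$ in the same way, with the absorption condition $X^i_u<g_i(t+u,\underline Y_u)$.

**Lemma 6 (restarting).** Almost surely, $\overline Y_\rho\le\overline v(t+\rho,\overline F_\rho)$ and $\underline Y_\rho\ge\underline v(t+\rho,\underline F_\rho)$.

*Proof.* Freeze $B$ up to time $\rho$. The increments of $B$ and $W$ after $\rho$ are Brownian motions independent of the past. For almost every frozen path, $\overline\zeta$ is a functional of the new increments of $B$, with mean $\overline Y_\rho$ and martingale $\overline Y_{\rho+\cdot}$. Splitting the absorption event at $\rho$ shows that this functional is a fixed point of $\Psi^+_{t+\rho,\overline F_\rho}$. Now apply Lemma 5(i). The second inequality is proved identically with $\Psi^-$. ∎

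## 3. Proof of Theorem 1

Assume (P) until the proof of part (c). Write $\|g\|=\sup|g|$.

The first lemma says that an immediate loss which is strictly self-sustaining must occur, however little time remains.

**Lemma 7.** Let $t<T$, $y\in[0,1]^d$ and $\gamma>0$. If $F_i(g_i(t,y)-3\gamma)\ge y_i$ for all $i$, then $\underline v(t,F)\ge y$.

*Proof.* Put $L_u=g(t+u,\underline Y_u)-B_u$ and $\ell=g(t,y)-2\gamma$. Let
$$\rho_i=\inf\{u:L^i_u\ge\ell_i\},\qquad\rho=\max_i\rho_i.$$
Choose $\eta\in(0,T-t)$ so small that $\varepsilon=\max_i\mathbb P(\sigma_i\max_{u\le\eta}W_u\ge\gamma)$ satisfies $\kappa(\sqrt\eta+\varepsilon)<\gamma$.

On $\{\rho\le\eta\}$ we have $R^t_i(\underline\zeta)\ge\ell_i-\sigma_i\max_{u\le\eta}W_u$, and therefore
$$\underline\zeta_i\ge(1-\varepsilon)F_i(\ell_i-\gamma)\ge y_i-\varepsilon.$$
By optional stopping, $\underline Y_\rho\ge y-\varepsilon$ on this event.

Consider
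$$A=\{B_u\le\gamma\text{ for all }u\le\eta,\ \ B_\eta\le-2\|g\|\}.$$
Take a strictly positive $w$ in the range of $\Sigma$. The path $u\mapsto-Kuw$ lies in the support of $B$, and for large $K$ the event $A$ contains a neighbourhood of it. Thus $\mathbb P(A)>0$.

On $A$ we have $L_\eta\ge\|g\|\ge\ell$, so $\rho\le\eta$. Consequently, for every $i$,
$$L^i_\rho\ge g_i(t,y)-\kappa(\sqrt\eta+\varepsilon)-\gamma>\ell_i.$$
If $\rho>0$, however, continuity gives $L^i_\rho=\ell_i$ for an index with $\rho_i=\rho$. So $\rho=0$ on $A$. Since $L_0$ is deterministic, $L_0\ge\ell$. Hence $R^t_i(\underline\zeta)\ge\ell_i$ and $\underline\zeta_i\ge F_i(\ell_i-)\ge y_i$. ∎

### A compact set of states

Assume also (R). Let $\mathcal S$ be the set of pairs $(t,F)$ for which there is $b\in\mathbb R^d$ with
$$dF_i\le\operatorname{Law}(\xi_i+\sigma_iW_t+b_i)\quad\text{as measures on }\mathbb R,\quad\text{for all }i.$$
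This set contains the initial state and has the following properties.

* It is invariant under $\theta_\delta$ and under the restarts of Lemma 6. It is also invariant under $(t,F)\mapsto(t+\eta,H_\eta F)$, where $(H_\eta F)_i(x)=\mathbb EF_i(x-\sigma_iW_\eta)$.
* It is closed, hence compact. Indeed, along a subsequence, either $b^n_i$ converges and the inequality passes to the vague limit, or $|b^n_i|\to\infty$ and the limit has $dF_i=0$.
* For $(t,F)\in\mathcal S$, the function $F_i$ is Lipschitz if $\sigma_i>0$. Moreover, $F_i(\infty)-F_i(r)\le C/r$ for $r>0$, with $C$ depending on $(t,F)$.

The next lemma says that a delay of length $\eta$ can be compensated by a shift of order $\sqrt\eta$.

**Lemma 8.** Let $(t,F)\in\mathcal S$ with $h=T-t>0$. There is $C$ such that, for all $\eta\in(0,h)$,
$$\overline v\big(t+\eta,\theta_{C\sqrt\eta}H_\eta F\big)\ge\overline v(t,F)-C\sqrt\eta.$$

*Proof.* Put $\lambda=\sqrt{1-\eta/h}$. Since $1-\lambda\le\eta/h$, we have $\lambda x+\sqrt\eta\ge\min(x,h/\sqrt\eta)$ for every $x$. The tail and Lipschitz bounds on $F$ therefore give a constant $C_1$, independent of $\eta$, such that
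$$(H_\eta F)_i(\lambda x+\sqrt\eta)\ge F_i(x)-\varepsilon\quad\text{for all }x\text{ and }i,\qquad\varepsilon=C_1\sqrt\eta.\tag{5}$$

Let $\overline\zeta$ belong to the state $(t,F)$. Realise the problem started at $t+\eta$ with the Brownian motions $B'_u=\lambda B_{u/\lambda^2}$ and $W'_u=\lambda W_{u/\lambda^2}$. Its horizon is $\lambda^2h$.

Put $\zeta'=(\overline\zeta-\varepsilon)^+$. Its martingale $Y'$ in the filtration of $B'$ satisfies $Y'_{\lambda^2s}\ge\overline Y_s-\varepsilon$. Also $|\eta+\lambda^2s-s|\le\eta$ for $s\le h$. Hence
$$\begin{aligned}R'_i(\zeta')&=\max_{s\le h}\big\{g_i(t+\eta+\lambda^2s,Y'_{\lambda^2s})-\lambda\sigma_iW_s-\lambda B^i_s\big\}\\&\ge\lambda R^t_i(\overline\zeta)-\kappa(\sqrt\eta+\varepsilon)-(1-\lambda)\|g\|.\end{aligned}$$
So there is $C\ge C_1$, independent of $\eta$, with $R'_i(\zeta')+C\sqrt\eta\ge\lambda R^t_i(\overline\zeta)+\sqrt\eta$.

By (5), the map $\Psi^+$ of the state $(t+\eta,\theta_{C\sqrt\eta}H_\eta F)$ satisfies $\Psi^+\zeta'\ge(\overline\zeta-\varepsilon)^+=\zeta'$. Lemma 5(i) completes the proof. ∎

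### Proof of part (a)

Let $\mathcal S^\circ=\mathcal S\cap\{t<T\}$ and
$$\Delta=\{\delta\ge0:\ \underline v(t,\theta_\delta F)\ge\overline v(t,F)\text{ for all }(t,F)\in\mathcal S^\circ\}.$$
By monotonicity, $\delta\in\Delta$ implies $[\delta,\infty)\subset\Delta$. We show that $0\in\Delta$.

**Step 1. If $\delta>0$ and $\underline v(t,\theta_\delta F)\ge\overline v(t,F)-\delta/(2\kappa)$ throughout $\mathcal S^\circ$, then $\delta\in\Delta$.**

Fix $(t,F)\in\mathcal S^\circ$. Run $\overline Y$ from $(t,F)$ and $\underline Y$ from $(t,\theta_\delta F)$. Measured against the same particles $X^i$, their boundaries are
$$\overline L_u=g(t+u,\overline Y_u),\qquad\underline L_u=g(t+u,\underline Y_u)+\delta.$$
The hypothesis gives $\underline L_0\ge\overline L_0+\delta/2$. Let $\rho$ be the first time a coordinate of $\underline L-\overline L$ reaches $\delta/4$, with $\rho=T-t$ if there is no such time.

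Up to time $\rho$, a particle at or below $\overline L$ is strictly below $\underline L$. Hence $\underline F_\rho\ge\theta_\delta\overline F_\rho$. On $\{\rho<T-t\}$, Lemma 6 and the hypothesis give
$$\underline Y_\rho\ge\underline v(t+\rho,\theta_\delta\overline F_\rho)\ge\overline v(t+\rho,\overline F_\rho)-\frac\delta{2\kappa}\ge\overline Y_\rho-\frac\delta{2\kappa}.$$
This implies $\underline L_\rho\ge\overline L_\rho+\delta/2$, contrary to the definition of $\rho$. So $\rho=T-t$ almost surely. The boundaries are then ordered throughout, which gives $\underline\zeta\ge\overline\zeta$ for these two systems. Taking means proves Step 1.

In particular, $2\kappa\in\Delta$.

**Step 2. The number $\delta_*=\inf\Delta$ belongs to $\Delta$.**

Fix $(t,F)\in\mathcal S^\circ$, take $C$ from Lemma 8, and run $\underline Y$ from $(t,\theta_{\delta_*}F)$. On the event $A_\eta=\{B_\eta\le-(C+1)\sqrt\eta\}$ we have
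$$\underline F_\eta\ge\theta_{\delta_*+\sqrt\eta}\,\theta_{C\sqrt\eta}H_\eta F.$$
Since $\delta_*+\sqrt\eta\in\Delta$, Lemmas 6 and 8 give
$$\underline Y_\eta\ge\overline v(t+\eta,\theta_{C\sqrt\eta}H_\eta F)\ge\overline v(t,F)-C\sqrt\eta\quad\text{on }A_\eta.$$
By scaling, $\mathbb P(A_\eta)$ does not depend on $\eta$, and by (P) it is positive. As $\eta\to0$, $\underline Y_\eta$ converges almost surely to the constant $\underline v(t,\theta_{\delta_*}F)$. This constant is therefore at least $\overline v(t,F)$.

**Step 3. We have $\delta_*=0$.**

Suppose not, and take $0<\delta_n<\delta_*$ with $\delta_n\to\delta_*$. By Step 1, after passing to a subsequence, there are an index $i$ and states $(t_n,F^n)\in\mathcal S^\circ$ with
$$\underline v_i(t_n,\theta_{\delta_n}F^n)<\overline v_i(t_n,F^n)-\frac{\delta_n}{2\kappa}.$$
By compactness, we may assume that $(t_n,F^n)\to(t,F)\in\mathcal S$. Put $y=\overline v(t,F)$ and $\varepsilon=\delta_*/(4\kappa)$. Upper semicontinuity gives
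$$\limsup_n\underline v_i(t_n,\theta_{\delta_n}F^n)\le y_i-2\varepsilon.\tag{6}$$

If $t<T$, lower semicontinuity gives $\underline v_i(t,\theta_{\delta_*}F)\le y_i-2\varepsilon$. This contradicts Step 2.

If $t=T$, the fixed-point equation reads $y_j=F_j(g_j(T,y))$. Put $y'=(y-\varepsilon)^+$, so that $g(T,y')\ge g(T,y)-\delta_*/4$. By (3),
$$\liminf_n\,(\theta_{\delta_n}F^n)_j\big(g_j(t_n,y')-\delta_*/2\big)\ge F_j(g_j(T,y))=y_j.$$
For each $j$, either $y'_j<y_j$ or $y'_j=0$. Thus Lemma 7 applies to $y'$ for all large $n$, and gives $\underline v(t_n,\theta_{\delta_n}F^n)\ge y-\varepsilon$. This contradicts (6).

**Conclusion.** We have $\underline v\ge\overline v$ on $\mathcal S^\circ$. Since $\underline\zeta\le\overline\zeta$, it follows that
$$\underline\zeta=\overline\zeta\ \text{ on }\mathcal S^\circ,\qquad\text{and }\ \underline v=\overline v\text{ is continuous there.}\tag{7}$$
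Existence and uniqueness now follow from Lemma 5(i). Picard iteration converges because $(\Psi^-)^k0\le(\Psi^+)^k\zeta\le(\Psi^+)^k1$ for every $\zeta$. ∎

**Remark 9.** For the finite system, these conclusions hold in any larger filtration in which $B$ is a Brownian motion. One may also start at a stopping time before $T$, with random positions and a random set of absorbed particles. Indeed, the iterates from $0$ and $1$ depend only on these data and on the later increments of $B$. Conditionally on the data, they are the iterates above, and every solution lies between them. In particular, (2) has a unique solution.

### Proof of part (b)

Let $F$ be the profile of any random vector in $\mathbb R^d$, and let $\varepsilon>0$. Truncate the vector and subtract an independent uniform variable on $[0,\varepsilon]$. This gives a profile $G$ satisfying (R), with $F-\varepsilon\le G\le\theta_\varepsilon F+\varepsilon$. By Lemma 5(iii), and by (7) applied to $G$,
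$$\overline v(0,F)-\varepsilon\le\overline v(0,\theta_{\kappa\varepsilon}G)=\underline v(0,\theta_{\kappa\varepsilon}G)\le\underline v(0,\theta_{\varepsilon+2\kappa\varepsilon}F)+\varepsilon.$$
Hence $\overline v(0,F)\le\underline v(0,\theta_\delta F)$ for every $\delta>0$.

For each $i$, the open intervals $(\underline v_i(0,\theta_bF),\overline v_i(0,\theta_bF))$, $b\in\mathbb R$, are therefore disjoint. Only countably many of them can be nonempty. ∎

### Proof of part (c)

Let $a\ge0$ be nonzero with $\Sigma a=0$, so that $a\cdot B\equiv0$. Let $I$ be the support of $a$, and put $n=|I|$ and $\gamma=1/(4n)$. Set $D_{ij}=K/a_i$ for $i,j\in I$, and $D_{ij}=0$ otherwise. Particles outside $I$ do not interact, and we discard them.

Put $U^i=a_i(x_i+B^i)/K$. Particle $i$ is absorbed when $U^i\le\sum_jY^j$, and $\sum_iU^i$ is constant. Choose $K$ so large that $\mathbb P(\min_{t\le T}a_iB^i_t/K\le-\gamma)\le\frac12$ for all $i$. Take any $x$ with all $U^i_0\in(n-\gamma,n)$. Then $Y\equiv1$ is a solution.

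Let $\rho$ be the first time some $U^i$ reaches $n+\gamma$, and let $J$ be the least such index. On $\{\rho>T\}$ put $\zeta=0$. On $\{\rho\le T\}$ put
$$\zeta_i=1\quad(i\ne J),\qquad\zeta_J=\mathbf 1\Big\{\min_{\rho\le t\le T}U^J_t\le n\Big\}.$$
The strong Markov property gives $\mathbb E[\sum_j\zeta_j\mid\mathcal F_{\rho\wedge T}]\le n-\frac12$. Hence $\sum_j(Y^\zeta_t)_j\le n-\frac12$ for $t\le\rho\wedge T$. On the same interval,
$$U^i_t>n(n-\gamma)-(n-1)(n+\gamma)>n-\tfrac12.$$
So the boundary generated by $\zeta$ absorbs no particle up to $\rho\wedge T$. Afterwards it can absorb $J$ only if $U^J\le n$.

Thus $\Psi^+\zeta\le\zeta$. The iterates $(\Psi^+)^k\zeta$ decrease to a fixed point below $\zeta$, which gives a second solution. ∎

**The time regularity of $g$ is also sharp.** Take one standard Brownian particle with $x=1$ and $g(t,y)=y-t^\beta$, where $0<\beta<\frac12$. Then $Y\equiv1$ is a solution. The time $\tau=\inf\{t>0:B_t\le-t^\beta\}$ is positive by the law of the iterated logarithm, and it exceeds $T$ with positive probability. So $Y_t=\mathbb P(\tau\le T\mid\mathcal F_t)$ is a second solution.

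## 4. Proof of Theorem 2

**Existence.** Put $v^I(t,x)=\overline v(t,F)$, where $F_i=\mathbf 1_{[x_i,\infty)}$ for $i\in I$ and $F_i\equiv1$ otherwise. Condition 1 follows from (7).

Monotonicity gives $v^I\le v^{I\setminus i}$. If $x_i\le g_i(t,v^{I\setminus i})$, the greatest fixed point for $I\setminus i$ absorbs particle $i$ at once, so it is also a fixed point for $I$. This proves condition 2. It also shows that
$$\mathcal D^I=\{(t,x):x_i>g_i(t,v^I(t,x))\text{ for all }i\in I\}.\tag{8}$$

At time $T$ we have $v^I_i=\mathbf 1\{x_i\le g_i(T,v^I)\}$ for $i\in I$. Condition 4 follows from (8), nonnegativity and upper semicontinuity.

Start from $(t,x)\in\mathcal D^I$ with $h=T-t>0$, and put $X_u=(x_i+B^i_u)_{i\in I}$. Lemma 6 and (7) give $Y_u=v^I(t+u,X_u)$ for $u<h$ before the first absorption in $I$. By (8) and continuity, no such absorption occurs before $h$ while $(t+u,X_u)$ remains in $\mathcal D^I$.

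Thus $v^I(t+u,X_u)$ is a martingale until it exits any small cylinder compactly contained in $\mathcal D^I\cap\{t<T\}$. On that cylinder, $v^I$ equals the classical solution of the heat equation with its own continuous boundary values. This is condition 3.

**Uniqueness.** We first show that, almost surely, a path that does not exit $\mathcal D^I$ before $h$ satisfies $(T,X_h)\in\mathcal D^I$.

Put $y=v^I(T,X_h)\in\{0,1\}^d$. Since $X_h$ has a density, almost surely $X^i_h<g_i(T,y)$ for every $i\in I$ with $y_i=1$. Lemma 7 then gives $v^I(t+u,X_u)\ge y$ for $u$ near $h$. If $y_i=1$ for some $i\in I$, this forces an exit before $h$ by (8). Otherwise $(T,X_h)\in\mathcal D^I$, as claimed.

Now let $(\tilde v^I)$ be another solution, and induct on $|I|$. The functions $v^I$ and $\tilde v^I$ have the same domain and agree outside it. By Itô's formula, their difference along $(t+u,X_u)$ is a bounded martingale up to the exit time or $h$, whichever comes first. Its limit there is zero, by conditions 1, 2 and 4 and the claim. Hence $\tilde v^I=v^I$. ∎

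## 5. Mean-field limits

The main difficulty is the lower bound. A rare future shortfall of absorptions lowers the boundary beforehand, and this effect can propagate backwards in time. We control it with a subsolution that absorbs particles at only finitely many dates.

Let $\Lambda_0$ be the law of $\xi_1+\sigma W^1$ on $C[0,T]$. For a closed set $\Pi\subset[0,T]$, put
$$A(\Pi,p)=\{x:\ x_t\le\alpha p\text{ for some }t\in\Pi\}.$$
Consider a filtration $(\mathcal G_t)$ whose martingales are continuous, and a $\mathcal G_T$-measurable random probability measure $\Lambda$ on $C[0,T]$. For a $[0,1]$-valued $\zeta$, put
$$\Psi_\Lambda\zeta=\Lambda\big\{x:\ x_t\le\alpha\,\mathbb E[\zeta\mid\mathcal G_t]\text{ for some }t\le T\big\}.$$

**Lemma 10.** For each $\varepsilon>0$ there are $C,\gamma>0$ and a finite family $\mathcal A$ of sets $A(\Pi,p)$, with $\Pi=[0,T]$ or $\Pi\subset(0,T]$ finite, such that the following holds for all $(\mathcal G_t)$ and $\Lambda$ as above.

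Suppose that $\zeta=\Psi_\Lambda\zeta$, and that $\zeta$ lies above every $\zeta'$ with $\zeta'\le\Psi_\Lambda\zeta'$. Then $Y_t=\mathbb E[\zeta\mid\mathcal G_t]$ satisfies
$$\mathbb P\big(Y_t\notin[p_--\varepsilon,p_++\varepsilon]\text{ for some }t\big)\le C\,\mathbb P(\mathcal E),\qquad\mathcal E=\Big\{\max_{A\in\mathcal A}|\Lambda(A)-\Lambda_0(A)|>\gamma\Big\}.$$

*Proof.* Choose $p\ge0$ with $p>p_--\varepsilon/2$ and $\phi(p)>p$. The minimum of a path has no atoms under $\Lambda_0$. So there is $\Pi=\{t_1<\dots<t_n\}\subset(0,T]$ with $\Lambda_0(A(\Pi,p))>p$. Choose $\gamma>0$ such that
$$\Lambda_0(A(\Pi,p))\ge p+2\gamma,\qquad\phi(q)\le q-3\gamma\quad\text{whenever }p_++\varepsilon\le q\le1.$$
Put $q_k=1-k\gamma$. Let $\mathcal A$ consist of $A(\Pi,p)$ and the sets $A([0,T],q_k)$ with $k\ge0$ and $q_k\ge p_++\varepsilon$.

*Upper bound.* Suppose $q_k\ge p_++\varepsilon$. Outside $\mathcal E\cup\{\sup Y>q_k\}$ we have $\zeta\le\phi(q_k)+\gamma\le q_k-2\gamma$. Doob's inequality, applied to the conditional probability of this union, gives
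$$\mathbb P(\sup Y>q_{k+1})\le\gamma^{-1}\big(\mathbb P(\sup Y>q_k)+\mathbb P(\mathcal E)\big).$$
Since $\mathbb P(\sup Y>q_0)=0$, finitely many steps prove the upper bound.

*Lower bound.* Let $Q_{n+1}=\{\Lambda(A(\Pi,p))\ge p+\gamma\}$. For $k=n,\dots,1$, define
$$V_k=\{\mathbb P(Q_{k+1}\mid\mathcal G_{t_k})\ge1-\gamma\},\qquad Q_k=V_k\cap Q_{k+1}.$$
Markov's inequality gives $\mathbb P(Q_k^c)\le(1+\gamma^{-1})\mathbb P(Q^c_{k+1})$. Hence
$$\mathbb P(Q_1^c)\le(1+\gamma^{-1})^n\,\mathbb P(\mathcal E).$$

Let $\Pi'$ be the random set of those $t_k$ for which $V_1\cap\dots\cap V_k$ occurs, and put $\zeta'=\Lambda(A(\Pi',p))$. On $Q_1$ we have $\Pi'=\Pi$ and $\zeta'\ge p+\gamma$.

The event $\{t_k\in\Pi'\}$ belongs to $\mathcal G_{t_k}$, and its intersection with $Q_{k+1}$ is $Q_1$. On $\{t_k\in\Pi'\}$ we therefore have
$$\mathbb E[\zeta'\mid\mathcal G_{t_k}]\ge(p+\gamma)(1-\gamma)\ge p,$$
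where the last step uses $p+\gamma\le1$. So every path in $A(\Pi',p)$ is absorbed by the boundary generated by $\zeta'$. That is, $\zeta'\le\Psi_\Lambda\zeta'$.

By hypothesis, $\zeta\ge\zeta'\ge p\mathbf 1_{Q_1}$. Doob's inequality now gives $\mathbb P(\inf Y<p-\varepsilon/2)\le(2/\varepsilon)\mathbb P(Q_1^c)$. ∎

### Proof of Theorem 3

**(a)** Take $\Lambda=\frac1N\sum_k\delta_{X^k}$. Then $Y^N_T$ is a fixed point of $\Psi_\Lambda$. The iterates $\Psi_\Lambda^m1$ are the coordinate averages of the Picard iterates of the finite system. By Theorem 1 and Remark 9, they decrease to $Y^N_T$. So $Y^N_T$ lies above every $\zeta'$ with $\zeta'\le\Psi_\Lambda\zeta'$.

Lemma 10 applies, and Hoeffding's inequality gives $\mathbb P(\mathcal E)\le2|\mathcal A|e^{-2N\gamma^2}$.

**(b)** Display the dependence on $\alpha$, and let $\alpha'>\alpha$. For $p$ slightly below $p_+(\alpha)$,
$$\phi_{\alpha'}(p)\ge\phi_\alpha(p_+(\alpha))=p_+(\alpha)>p.$$
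Thus $p_-(\alpha')\ge p_+(\alpha)$. The intervals $(p_-(\alpha),p_+(\alpha))$ are disjoint, so only countably many are nonempty.

When $p_-=p_+$, uniform convergence follows from (a) and the Borel–Cantelli lemma. The indicators converge because $\min_tX^k_t$ has no atoms.

**(c)** The hypothesis implies $p_-=p_+$. Choose $c<1$ and $\varepsilon>0$ such that $|\phi(p)-p_+|\le c|p-p_+|$ whenever $|p-p_+|\le\varepsilon$.

Let $\phi_N$ be the empirical distribution function of the variables $\min_tX^k_t/\alpha$, and put $M=\sup_t|Y^N_t-p_+|$. Then
$$\phi_N(p_+-M)\le Y^N_T\le\phi_N(p_++M),\tag{9}$$
so
$$|Y^N_T-p_+|\le cM+\sup_p|\phi_N(p)-\phi(p)|+\mathbf 1\{M>\varepsilon\}.$$
The last two terms are $O(N^{-1/2})$ in $L^r$, by the Dvoretzky–Kiefer–Wolfowitz inequality and by (a). Doob's inequality gives
$$\|M\|_{L^r}\le\frac{cr}{r-1}\|M\|_{L^r}+O(N^{-1/2}).$$
For large $r$ the coefficient is less than $1$. This proves the claim for large $r$, and hence for all $r$.

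**(d)** Shifting the initial positions by $b$ replaces $\phi$ by $\phi(\cdot-b/\alpha)$. Write $p_\pm(b)$ for the corresponding roots. The argument in (b) gives
$$p_+(b)\le p_-(0)<q<p_+(0)\le p_-(-b)\qquad\text{for }b>0.$$
Let $f_N(b)=\mathbb EY^N_T$ for the shifted system. This function is continuous, by (7) and dominated convergence. For each $b>0$, part (a) gives $f_N(b)<q<f_N(-b)$ for large $N$. A root $b_N$ of $f_N=q$ with least modulus therefore exists for large $N$, and $b_N\to0$.

By uniqueness, the absorption indicators are exchangeable. Suppose their covariance has a nonpositive limit along a subsequence. Then $\operatorname{Var}Y^N_T\to0$ along it, so $M_N=\sup_t|Y^N_t-q|\to0$ in probability. As in (9),
$$\phi_N(q-M_N-b_N/\alpha)\le Y^N_T\le\phi_N(q+M_N-b_N/\alpha).$$
Passing to the limit gives $q=\phi(q)$. ∎

### Proof of Theorem 4

Let $F$ be the distribution function of $\xi_1$, and write $\Psi^\pm=\Psi^\pm_{0,F}$. Suppose that $\zeta$ is a functional of $B$ with $(Y^N_T-\zeta)^+\to0$ in $L^1$. Its martingale in $\mathcal G^N$ is still $Y^\zeta$.

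Fix $\varepsilon>0$. By Doob's inequality, $\alpha Y^N\le\alpha Y^\zeta+\varepsilon$ on $[0,T]$ with probability tending to one. On that event,
$$Y^N_T\le\frac1N\sum_{k=1}^N\mathbf 1\Big\{\xi_k\le\max_{t\le T}\big(\alpha Y^\zeta_t-\sigma W^k_t-B_t\big)+\varepsilon\Big\}.$$
Given $B$, the summands are i.i.d. with mean $\mathbb E[F(R^0(\zeta)+\varepsilon)\mid B]$. Letting $N\to\infty$ and then $\varepsilon\to0$ gives $(Y^N_T-\Psi^+\zeta)^+\to0$ in $L^1$. Symmetrically, $(\zeta-Y^N_T)^+\to0$ implies $(\Psi^-\zeta-Y^N_T)^+\to0$.

Iterate these implications from $\zeta=1$ and $\zeta=0$ respectively. By (7), both sequences of iterates converge to $Y_T$. Hence $Y^N_T\to Y_T$ in $L^1$, and Doob's inequality gives uniform convergence in probability.

For the last assertion, apply Lemma 10 with $\Lambda$ equal to the conditional law of $\xi_1+\sigma W^1+\sigma_0W^0$ given $W^0$. Its hypothesis holds by Lemma 5(i). For each $A(\Pi,p)\in\mathcal A$, the minimum over $\Pi$ has no atoms under $\Lambda_0$. Therefore $\Lambda(A)\to\Lambda_0(A)$ almost surely as $\sigma_0\to0$, and $\mathbb P(\mathcal E)\to0$. ∎
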